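\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Closed twisted geometries:\\ Twist angles and a metric parametrisation\\ of the gauge-invariant phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freidel and Speziale factorised the gauge-invariant phase space of loop gravity on a graph into areas, twist angles and shapes of polyhedra. They assumed that the angles can be gauge-fixed globally, and left open the existence of gauge-invariant ones. We settle both points. For every graph of valence at least three, and all areas obeying the strict polygon inequalities, we find exactly which combinations of twist angles have a continuous gauge-invariant version. The factorisation holds globally only on trivalent graphs. We then give a parametrisation that needs no angle and no gauge fixing, and applies to non-degenerate polyhedra of any valence. It assigns to each edge its two mismatched faces, laid in one plane by the holonomy. The symplectic potential is exactly the difference of a quadratic 1-form evaluated on the two polygons. On four-valent graphs this gives, for each orientation of the tetrahedra and up to the signs of the holonomies, a global symplectomorphism with a submanifold of $T^*\SL(2,\R)^E$. The submanifold is defined by length-matching constraints, and the Pfaffian of their Dirac matrix is a multiple of the Cayley--Menger determinant. As a consequence the potential takes an exact ADM form, in which the twist angle and the shape mismatch are the trace and the traceless part of the momentum of the face metric.
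\end{abstract}

\section{Introduction}

The classical limit of a spin network is usually pictured as a collection of flat polyhedra, glued along faces that have the same area but not the same shape. The picture comes from the twisted geometries of Freidel and Speziale \cite{FS}. They parametrised the holonomy-flux phase space of an edge by an area, two normals and a twist angle, and showed that the parametrisation is a global symplectomorphism. They then imposed the Gauss law, and arrived at a product of one cylinder per edge and one space of shapes per vertex.

The second step concerns the space on which the observables live, and it is less complete than the first. It rests on an assumption about a global gauge fixing. It also leaves open which part of the data is intrinsic geometry and which part is its momentum. Is the gauge-invariant phase space really a product? Can its symplectic structure be read off the polyhedra themselves, without frames and without Hopf sections? In this paper we show that the answer to the first question is negative, except on trivalent graphs, and that the answer to the second is positive.

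\subsection{The gauge-invariant phase space}

Let $\Ga$ be a finite connected oriented graph with $E$ edges and $V$ vertices, all of valence $n_v\geq3$. Loops and multiple edges are allowed. We reserve the words edge and vertex for the graph, and speak of the \emph{sides} and \emph{corners} of polygons and polyhedra. As in \cite{FS}, we identify $\mathfrak{su}(2)$ with $\R^3$ using $\tau_i=-i\sigma_i/2$ and $\Tr=-2\tr$. Each edge carries $(g_e,X_e)\in T^*\SU(2)$, with
\begin{equation}\label{Theta}
\Theta=\sum_e\Tr(X_e\,\rd g_e\,g_e^{-1}),\qquad \Omega=-\rd\Theta .
\end{equation}
The Immirzi parameter is an overall factor, which we omit. Our signs are such that $\Theta=p\,\rd x$ gives $\{x,p\}=1$.

We label half-edges by $a,b,\dots$, and write $a\in v$ for those at the vertex $v$. The outgoing flux $X_a$ is $X_e$ at the source of $e$ and $-g_e^{-1}X_eg_e$ at its target. Both halves have the area $j_a=j_e=|X_e|$, and we write $X_a=j_aN_a$ and $X_e=j_eN_e$. The gauge-invariant phase space is
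\begin{equation}
S_\Ga=\Big\{\sum_{a\in v}X_a=0\ \text{ for all } v\Big\}\Big/\SU(2)^V .
\end{equation}
The potential $\Theta$ is gauge-invariant and vanishes along the gauge orbits in the constraint surface, so it descends to the smooth part of $S_\Ga$.

We call the areas \emph{admissible} if $0<2j_a<\sum_{b\in v}j_b$ for all $v$ and all $a\in v$. Let $S_\Ga(j)\subset S_\Ga$ be the level set of the areas. Let $\Sh_v(j)$ be the Kapovich--Millson space of shapes \cite{KM}, that is, the space of closed fluxes at $v$ modulo rotations. The twist angles $\xi_e$ of \cite{FS} are shifted by the \emph{twist flow}
\begin{equation}\label{flow}
g_e\mapsto e^{\alpha_eN_e}g_e,\qquad \alpha\in(\R/4\pi\Z)^E ,
\end{equation}
which fixes all fluxes and acts on $S_\Ga(j)$. At fixed areas, the factorisation of \cite{FS} reads
\begin{equation}\label{product}
S_\Ga(j)\ \overset{?}{\cong}\ (S^1)^E\times\prod_v\Sh_v(j).
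\end{equation}
In Section 4 of that paper it is derived for graphs on which the Hopf sections can be fixed globally, and the existence of gauge-invariant angles is posed as an open problem.

\subsection{Twist angles and face metrics}

Much has been learned since about $S_\Ga$ away from special configurations. Dittrich and Ryan defined gauge-invariant angles by choosing a side of each triangle, and computed their brackets \cite{DR1,DR2}. The spinor description \cite{Twistor} expresses such angles through the phases of invariant products, for any valence \cite{FH,LS}. Recently, Garay, Rodr\'iguez-Gonz\'alez and Vera constructed gauge-fixed canonical variables on arbitrary graphs \cite{Garay}. All these constructions use reference directions, which become undefined somewhere. They do not decide whether a better choice could avoid this. In symplectic geometry, the natural circle bundles over a single space of shapes and their Chern classes are well understood for generic areas \cite{HK,Mandini}. They are the origin of the obstruction that we find below.

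A second line of work concerns the faces. Minkowski's theorem turns each vertex into a convex polyhedron \cite{BDS}. Haggard, Rovelli, Vidotto and Wieland used the linear map between two mismatched triangles to define a spin connection \cite{HRVW}, without relating it to the symplectic structure. In the continuum, the frame field tangent to a surface carries a symplectic form of its own, for which the induced metric obeys an $\mathfrak{sl}(2,\R)$ algebra \cite{FP,FGP}. Freidel and Livine discretised this structure in their bubble networks \cite{Bubble}. There, the face metrics are data added to the twisted geometry. They are matched across each edge, and removed again by symplectic reduction.

We borrow the phase space of a face from \cite{Bubble}, but use it differently. Our face metrics are the actual metrics of the Minkowski polyhedra, so they are functions on $S_\Ga$ and do not match across edges. We show that their symplectic structure is that of loop gravity itself. The idea is suggested by the continuum fact that the spin connection contributes only an exact term and a boundary term to the symplectic potential \cite{Thiemann,FP}.

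\subsection{Overlaid faces}

The holonomy of an edge brings the two faces dual to it into parallel planes. We can therefore draw one on top of the other, and we call the resulting pairs of polygons an \emph{overlay}. The twist is now the relative position of two figures, and need not be measured from any origin. Our results are the following.
{\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item For all admissible areas, the gauge-invariant twist angles are classified by an explicit lattice, which is also $H^1(S_\Ga(j);\Z)$. The product \eqref{product} holds if $\Ga$ is trivalent. Otherwise it fails, even up to homotopy (Theorem \ref{T1}).
\item For any valences $n_v\geq 4$, overlays parametrise the non-degenerate part of $S_\Ga$ up to the signs of the holonomies, and
$$\Theta=\sum_e\big[\lambda(\tilde y_e)-\lambda(y_e)\big].$$
Here $y_e,\tilde y_e$ are the two polygons and $\lambda$ is the quadratic 1-form \eqref{lambda} (Theorem \ref{T2}).
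\item On a four-valent graph, each orientation sector of the space of overlays is globally symplectomorphic to an explicit submanifold of $T^*\SL(2,\R)^E$. The Poisson brackets are rational, and their only denominators are the squared volumes (Theorem \ref{T3}).
\item On the same graphs, the spin connection of \cite{HRVW} puts $\Theta$ in ADM form, with no expansion in the curvature or in the mismatch (Theorem \ref{T4}).
\end{enumerate}}
These statements are proved in Sections 2 to 5, in this order.

\section{Gauge-invariant twist angles}\label{SecAngles}

Fix admissible areas. A \emph{twist angle of weight} $m\in\Z^E$ is a continuous function $f:S_\Ga(j)\to\U(1)$ that transforms under \eqref{flow} as
\begin{equation}\label{weight}
f(\alpha\cdot p)=e^{-\frac i2\sum_em_e\alpha_e}f(p).
\end{equation}
It is a gauge-invariant substitute for $\exp(-\frac i2\sum_em_e\xi_e)$. We do not ask that $f$ be smooth, or local on the graph.

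Call a pair of distinct half-edges $a,b\in v$ \emph{long} if $j_a+j_b>\frac12\sum_{c\in v}j_c$, and \emph{tied} if equality holds. With $\one_a$ the standard basis of $\Z^{n_v}$, and $m_a=m_e$ on both halves of $e$, define
\begin{equation}\label{lattice}
\Lambda_v(j)=\sum_{\{a,b\}\ \rm long}\Z\,(\one_a+\one_b),\qquad
\Lambda_\Ga(j)=\big\{m\in\Z^E\ \big|\ (m_a)_{a\in v}\in\Lambda_v(j)\text{ for all }v\big\}.
\end{equation}
We will show that $\Lambda_\Ga(j)$ is the set of weights that occur. We first use spinors to reduce the question to a single vertex.

\subsection{Spinors and balancing}

For a non-zero $z\in\C^2$ let $N(z)=z^\dagger\vec\sigma z/|z|^2$. If $|z|=1$, let $u(z)$ be the $\SU(2)$ matrix with first column $z$, so that $N(z)=u\tau_3u^{-1}$. Following \cite{Twistor}, we describe an edge with source half $a$ and target half $b$ by two unit spinors,
\begin{equation}\label{spinors}
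X_a=j_eN(z_a),\qquad X_b=j_eN(z_b),\qquad g_e=u(z_a)\,\eps\,u(z_b)^{-1},\qquad
\eps=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Gauge transformations act linearly on the spinors at each vertex. Since $u(e^{i\varphi}z)=u(z)e^{-2\varphi\tau_3}$, a change of the two phases produces the twist $\alpha_e=-2(\varphi_a+\varphi_b)$. Hence \eqref{spinors} covers all $(g_e,X_e)$ of area $j_e$, and its fibres are the circles $\varphi_a=-\varphi_b$. The invariant $F_{ab}=\det(z_a,z_b)$ of two spinors at the same vertex vanishes exactly when $N_a=N_b$.

We need three known facts.
\begin{itemize}
\item[(A)] Call $z\in(\C^2\setminus0)^n$ \emph{stable} if, for every complex line, the spinors lying in it carry less than half of the total area. For stable $z$ there is a $\kappa\in\SL(2,\C)$ with $\sum_aj_aN(\kappa z_a)=0$, unique up to left multiplication by $\SU(2)$. Its coset is the non-degenerate minimum of $\sum_aj_a\log|\kappa z_a|^2$, and depends smoothly on $(j,z)$ \cite{DE,KM}. We say that $\kappa$ \emph{balances} $z$.
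\item[(B)] Let $Y$ be a proper algebraic subset of $\C^d$. Every continuous map $\C^d\setminus Y\to\U(1)$ is homotopic to the phase of a product of integer powers of the irreducible polynomials that define the hypersurface components of $Y$. See \cite[Ch.~4]{Dimca}; components of higher codimension do not affect the fundamental group.
\item[(C)] For a Hamiltonian action of a compact connected group on a compact connected manifold, every non-empty symplectic quotient, singular or not, is connected and has the fundamental group of the manifold \cite{Kirwan,Li}. In particular $\Sh_v(j)$, a quotient of $(S^2)^{n_v}$, is simply connected.
\end{itemize}

\subsection{A single vertex}

Let $M(j)$ be the set of $n$-tuples of unit spinors with $\sum_aj_aN(z_a)=0$.

\begin{lemma}\label{L1}
For admissible $j$, a continuous $\SU(2)$-invariant function $f:M(j)\to\U(1)$ with
$f(e^{i\varphi_a}z_a)=e^{i\sum_am_a\varphi_a}f(z)$ exists if and only if $m\in\Lambda_v(j)$.
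\end{lemma}

\noindent{\bf Proof.} If $\{a,b\}$ is long and $N_a=N_b$, then $|X_a+X_b|$ exceeds the sum of the other areas, which contradicts closure. So $F_{ab}$ has no zero on $M(j)$, and its phase has weight $\one_a+\one_b$. Products of these phases and their inverses realise all of $\Lambda_v(j)$.

For the converse, suppose first that no pair is tied. Let $U\subset\C^{2n}$ be the stable set. By (A), the function
$$\hat f(z)=f\big(\kappa z_1/|\kappa z_1|,\dots,\kappa z_n/|\kappa z_n|\big)$$
is well defined and continuous on $U$. It has weight $m$, because $\kappa$ does not depend on the phases. The complement of $U$ is a union of two kinds of varieties. The first are the subspaces $z_a=0$, of complex codimension two. The second are the varieties ${\rm rank}\,(z_a)_{a\in I}\leq1$, where $I$ carries at least half of the total area, and these have codimension $|I|-1$. Admissibility gives $|I|\geq2$. The hypersurface components are therefore the irreducible quadrics $F_{ab}=0$ with $\{a,b\}$ long. By (B), $\hat f$ is homotopic to the phase of $\prod_{\rm long}F_{ab}^{k_{ab}}$. Comparing degrees on the loops $z_c\mapsto e^{i\varphi}z_c$, which lie in $U$, we get $m=\sum k_{ab}(\one_a+\one_b)$.

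Now suppose that some pair is tied, so that $n\geq4$. Extend $f$ to a continuous complex function on $(S^3)^n$. Average the extension over $\SU(2)$, and over the phases against the character of weight $m$. The result is invariant, has weight $m$, and still equals $f$ on $M(j)$. By compactness it has no zero on $M(j')$ for $j'$ close to $j$. By the previous paragraph, $m\in\Lambda_v(j')$ for every nearby $j'$ without tied pairs.

If $n\geq5$, take $j'=j+(t,\dots,t)$ with small $t>0$. Each tied pair falls below half of the total, and the long pairs are unchanged. Hence $m\in\Lambda_v(j')=\Lambda_v(j)$.

If $n=4$, order the areas as $j_1\geq j_2\geq j_3\geq j_4$. Any tie implies $j_1+j_4=j_2+j_3$. There are then nearby $j'$ with long pairs $\{12\},\{13\},\{14\}$, and others with long pairs $\{12\},\{13\},\{23\}$. The first give $m_1=m_2+m_3+m_4$ and the second give $m_4=0$. Thus
$$m=m_2(\one_1+\one_2)+m_3(\one_1+\one_3).$$
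If $\{1,c\}$ is not long, for $c=2$ or $3$, then $j_c=j_4$. Repeating the argument with the labels $c$ and $4$ exchanged gives $m_c=0$. So $m\in\Lambda_v(j)$. $\square$

\subsection{The whole graph}

\begin{theorem}\label{T1}
Let $j$ be admissible.
\begin{itemize}
\item[\rm(a)] A twist angle of weight $m$ exists if and only if $m\in\Lambda_\Ga(j)$.
\item[\rm(b)] $H^1(S_\Ga(j);\Z)\cong\Lambda_\Ga(j)$.
\item[\rm(c)] If $\Ga$ is trivalent, $S_\Ga(j)$ is a torus of dimension $E$. Otherwise $\Lambda_\Ga(j)$ has rank less than $E$, and the two sides of \eqref{product} are not homotopy equivalent.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} (a) Pull a twist angle back through \eqref{spinors}, and freeze the spinors at all vertices but one. This gives a function as in Lemma \ref{L1}, so $m\in\Lambda_\Ga(j)$. Conversely, for $m\in\Lambda_\Ga(j)$ multiply the functions that the lemma provides at the vertices. The two halves of each edge have the same weight. The product is therefore constant on the fibres of \eqref{spinors}, and descends to a function obeying \eqref{weight}.

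(b) The orbits of the twist flow are the fibres of $S_\Ga(j)\to\prod_v\Sh_v(j)$, so $S_\Ga(j)$ is connected. Represent a class in $H^1$ by a map $f$ to $\U(1)$. Its degrees along the $E$ twist circles define an $m\in\Z^E$, which depends additively on the class, such that
$$f(\alpha\cdot p)=e^{-\frac i2m\cdot\alpha}\,e^{i\ell(\alpha,p)}f(p).$$
Here $\ell$ is real and continuous, and it is unique if we require $\ell(0,p)=0$. Uniqueness gives $\ell(\alpha+\alpha',p)=\ell(\alpha,\alpha'\cdot p)+\ell(\alpha',p)$. The average $\bar\ell(p)$ over $\alpha$ thus obeys $\bar\ell(\alpha'\cdot p)=\bar\ell(p)-\ell(\alpha',p)$. It follows that $fe^{i\bar\ell}$ is a twist angle of weight $m$, homotopic to $f$. By (a), the map $[f]\mapsto m$ has image $\Lambda_\Ga(j)$. If $m=0$, then $fe^{i\bar\ell}$ is a function on $\prod_v\Sh_v(j)$, and it is null-homotopic by (C). So the map is injective.

(c) At a trivalent vertex all three pairs are long, and
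\begin{equation}\label{triple}
2\cdot\one_a=(\one_a+\one_b)+(\one_a+\one_c)-(\one_b+\one_c).
\end{equation}
On a trivalent graph we therefore have $2\Z^E\subset\Lambda_\Ga(j)$. The spaces of shapes are points, so $S_\Ga(j)$ is a single orbit of the twist flow. It is a torus, of dimension $E$ by (b).

Suppose instead that $n_v\geq4$ at some vertex. If $\Lambda_\Ga(j)$ had rank $E$, its real span would contain the vector $j$ itself. Then $(j_a)_{a\in v}$ would lie in the real span of $\Lambda_v(j)$. Now any two long pairs intersect, which leaves three cases. If there is no long pair, the span is zero. If the long pairs are the three pairs of a triple, the span vanishes on a fourth half-edge. If they all contain one half-edge $a$, the span satisfies $m_a=\sum_{b\neq a}m_b$. In each case admissibility excludes $(j_a)$. So the rank is less than $E$, whereas the first cohomology of the product in \eqref{product} has rank $E$. $\square$

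\medskip
The lattice is easy to read in the cases of most interest.
\begin{itemize}
\item Let $e$ be an edge that is not a loop. The single angle $\xi_e$, taken modulo $2\pi$, has a gauge-invariant version exactly when each half of $e$ belongs to a triple whose three pairs are long. This follows from \eqref{triple} and the three cases above.
\item At a vertex with five or more nearly equal areas no pair is long. No gauge-invariant angle can then involve any edge at that vertex.
\end{itemize}

\subsection{What remains of the factorisation}

The proof places the obstruction on the sets $F_{ab}=0$. Once these are removed, the abelian labels proposed in \cite{FS} do become global coordinates. For completeness we record the potential in them. It involves the K\"ahler potential that is familiar, at fixed areas, from \cite{CF,FKL}.

Let $S^\circ_\Ga\subset S_\Ga$ be the set where all areas are positive and the normals at each vertex are distinct. Its areas fill the cone $\mathcal A_\Ga$ of admissible ones. At each vertex set $w_1=(0,1)$, $w_2=(1,0)$, $w_3=(1,1)$ and $w_a=(1,Z_a)$ for $a\geq4$. The cross ratios $Z_a$ range over the space $\mathcal M_{n_v}$ of distinct points in $\C\setminus\{0,1\}$. Define
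$$K_v(j,Z)=\min_{\kappa\in\SL(2,\C)}\sum_{a\in v}j_a\log|\kappa w_a|^2 .$$

\begin{proposition}
There is a diffeomorphism $S^\circ_\Ga\cong\mathcal A_\Ga\times T_\Ga\times\prod_v\mathcal M_{n_v}$, where $T_\Ga$ is a torus with $E$ angles $\xi_e$, such that
\begin{equation}\label{abelian}
\Theta=\sum_ej_e\,\rd\xi_e-2\sum_v\im\partial_ZK_v(j,Z).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $\kappa(j,Z)$ be the positive Hermitian element that balances $w$. By (A), every $\SU(2)$ orbit of closed unit spinors with distinct normals contains a point $z_a=e^{i\varphi_a}\kappa w_a/|\kappa w_a|$. The cross ratios are unique, and the phases are unique up to a common shift by $\pi$. Set $\xi_e=-2(\varphi_a+\varphi_b)$, and let $T_\Ga$ be the quotient of $(\R/4\pi\Z)^E$ by the finite group of these shifts. This gives the diffeomorphism.

Inserting \eqref{spinors} in \eqref{Theta} gives $\Theta=-2\sum_aj_a\im(z_a^\dagger\rd z_a)$, where
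$$\im(z_a^\dagger\rd z_a)=\rd\varphi_a+\im\big(z_a^\dagger\,\rd\kappa\,\kappa^{-1}z_a\big)+\im\frac{(\kappa w_a)^\dagger\kappa\,\rd w_a}{|\kappa w_a|^2}.$$
Closure says that $\sum_{a\in v}j_az_az_a^\dagger$ is a multiple of the identity. Since $\rd\kappa\,\kappa^{-1}$ is traceless, the middle terms sum to zero. The last terms sum to $\im\partial_ZK_v$, because $\kappa$ is a critical point. $\square$

\medskip
The second term of \eqref{abelian} depends on the areas, so edges and vertices remain coupled even on $S_\Ga^\circ$. The angles also depend on the choice of three half-edges per vertex. We now turn to a description that is free of such choices.

\section{Symplectic potential of overlaid faces}\label{SecOverlay}

From now on all valences are at least four. Let $S^*_\Ga\subset S_\Ga^\circ$ be the open set where the fluxes at each vertex span $\R^3$. We use two classical theorems \cite{Alexandrov}. By Minkowski's theorem, such fluxes are the outward vector areas of a convex polyhedron $P_v$, unique up to translation. By Cauchy's theorem, two convex polyhedra with congruent faces, assembled in the same way, are congruent.

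\subsection{A 1-form on polygons}

Let $x=(x_1,\dots,x_k)$ be a closed polygon in $\R^3$, with cyclic indices. Its vector area is $A(x)=\frac12\sum_ix_i\times x_{i+1}$. We define
\begin{equation}\label{lambda}
\lambda(x)=\frac14\sum_i\big(x_{i+1}\cdot\rd x_i-x_i\cdot\rd x_{i+1}\big)=\frac14\sum_i(x_{i+1}-x_{i-1})\cdot\rd x_i .
\end{equation}
This 1-form changes sign when the order of the corners is reversed.

\begin{lemma}\label{L2}
{\rm(a)} Let $R$ be a variable rotation, with $\rd R\,R^{-1}=\omega\times(\,\cdot\,)$, and let $t$ be a variable translation. Then
\begin{equation}\label{rot}
\lambda(Rx+t)=\lambda(x)+A(Rx)\cdot\omega .
\end{equation}
{\rm(b)} For a family of polyhedra of fixed combinatorial type, the sum of $\lambda$ over all faces, taken with their boundary orientation, is zero.
\end{lemma}

\noindent{\bf Proof.} In the second expression of \eqref{lambda}, a translation adds $\frac14\sum_i(x_{i+1}-x_{i-1})\cdot\rd t=0$. For $x'=Rx$ we have $\rd x'_i=R\,\rd x_i+\omega\times x'_i$. The first term reproduces $\lambda(x)$, and the second gives
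$$\frac14\sum_i\big[x'_{i+1}\cdot(\omega\times x'_i)-x'_i\cdot(\omega\times x'_{i+1})\big]=\frac12\,\omega\cdot\sum_ix'_i\times x'_{i+1}.$$
This proves (a). In the first expression of \eqref{lambda}, each side contributes a term that is odd under its reversal. Every side of a polyhedron lies in two faces, which traverse it in opposite directions. This proves (b). $\square$

\subsection{The parametrisation}

Let $R_e$ be the rotation defined by $g_e$. Let $x_e$ be the face of the source polyhedron dual to $e$, with its boundary orientation. Let $\tilde x_e$ be the corresponding face of the target polyhedron, with the opposite of its boundary orientation. Then
\begin{equation}\label{areas}
A(x_e)=X_e=A(R_e\tilde x_e).
\end{equation}
Choose a rotation $n_e$ that takes the third axis to $N_e$. After translation, the polygons
\begin{equation}\label{yy}
y_e=n_e^{-1}x_e,\qquad \tilde y_e=n_e^{-1}R_e\,\tilde x_e
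\end{equation}
lie in the horizontal plane, run counterclockwise, and have area $j_e$. We label each side by the half-edge of the face that lies across it.

Accordingly, an \emph{overlay} assigns to each edge two labelled convex plane polygons $(y_e,\tilde y_e)$ of equal area, up to separate translations and a common rotation. We require that the polygons at each vertex be the labelled faces of a convex polyhedron, with the $y_e$ seen from outside and the $\tilde y_e$ from inside. The two polygons of an edge may have different numbers of sides. We denote the set of overlays by $O_\Ga$.

\begin{theorem}\label{T2}
The map \eqref{yy} from $S^*_\Ga$ to $O_\Ga$ is onto. Each fibre has $2^{E-V+1}$ points, which differ only by the signs of the $g_e$. Along every smooth family of holonomies and polyhedra of fixed combinatorial types,
\begin{equation}\label{main}
\Theta=\sum_e\big[\lambda(\tilde y_e)-\lambda(y_e)\big].
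\end{equation}
Each term of the sum depends only on the overlay of its edge.
\end{theorem}

\noindent{\bf Proof.} Another choice of $n_e$ rotates both polygons together, and a gauge transformation can be absorbed in $n_e$. So the map is well defined.

Given an overlay, choose polyhedra $P_v$ that realise it. By Cauchy's theorem they are unique up to isometries. These isometries are proper, since they preserve the boundary orientation. The ambiguity therefore consists of translations and gauge transformations. There are unique rotations $n_e$ and $\tilde n_e$ with $x_e=n_ey_e$ and $\tilde x_e=\tilde n_e\tilde y_e$, as labelled polygons up to translation. Equations \eqref{areas} and \eqref{yy} then hold if and only if
\begin{equation}\label{inverse}
X_e=A(x_e),\qquad R_e=n_e\tilde n_e^{-1}.
\end{equation}
These data satisfy closure, and they determine each $g_e$ up to sign. A gauge transformation that fixes all fluxes is $\pm1$ at each vertex. As $\Ga$ is connected, such transformations identify the $2^E$ choices of sign in groups of $2^{V-1}$.

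We turn to the potential. Let $\omega_e$ be the vector of $\rd g_e\,g_e^{-1}$, so that $\rd R_eR_e^{-1}=\omega_e\times(\,\cdot\,)$. By \eqref{rot} and \eqref{areas},
$$\Tr(X_e\,\rd g_e\,g_e^{-1})=X_e\cdot\omega_e=\lambda(R_e\tilde x_e)-\lambda(\tilde x_e).$$
Summing Lemma \ref{L2}(b) over the vertices gives $\sum_e\lambda(x_e)=\sum_e\lambda(\tilde x_e)$. Therefore
$$\Theta=\sum_e\big[\lambda(R_e\tilde x_e)-\lambda(x_e)\big].$$
The two polygons in each bracket have the same vector area. By \eqref{rot}, the bracket is unchanged by separate translations and by a common variable rotation. Applying $n_e^{-1}$ gives \eqref{main}, and the same invariance gives the last statement. $\square$

\medskip
We add three comments.
\begin{itemize}
\item The Minkowski reconstruction is semialgebraic. On an open dense subset of $S_\Ga^*$, the combinatorial types are thus locally constant and the corners are smooth functions of the fluxes. By continuity, \eqref{main} determines $\Theta$ on all of $S^*_\Ga$.

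\item The sums \eqref{Theta} and \eqref{main} agree, but their individual terms do not. The terms of \eqref{Theta} change under field-dependent gauge transformations. Those of \eqref{main} do not, so we have split the reduced potential into gauge-invariant edge contributions.

\item At a single vertex, write the faces as $x_a=n_ay_a$ with $y_a$ horizontal. Lemma \ref{L2} gives $\sum_aj_a\Tr(N_a\,\rd n_an_a^{-1})=-\sum_a\lambda(y_a)$. At fixed areas, the left side is the standard potential of the product of spheres \cite{FS}. The Kapovich--Millson form of a polyhedron is therefore a sum of intrinsic contributions from its faces,
\begin{equation}\label{KM}
\Omega_{\rm KM}=\sum_a\rd\lambda(y_a).
\end{equation}
For a triangle with corners $(0,c,\eta c)$ in $\C$, where $\im\eta>0$, the definition \eqref{lambda} gives $\lambda=j\,\rd\arg c-j\,\rd\re\eta/(2\im\eta)$. For a tetrahedron we obtain
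\begin{equation}\label{hyp}
\Omega_{\rm KM}=-\frac12\sum_{a=1}^4j_a\,\frac{\rd\re\eta_a\wedge\rd\im\eta_a}{(\im\eta_a)^2},
\end{equation}
a weighted sum of the hyperbolic area forms of its four triangles. As a check, take four equal areas $j$. The faces are then congruent acute triangles, and the acute triangles fill an ideal triangle of hyperbolic area $\pi$. So the tetrahedra of one orientation have symplectic area $2\pi j$. This is half of the known area $4\pi j$ of the sphere of shapes, as it should be.
\end{itemize}

\section{Symplectomorphism with a submanifold of $\SL(2,\R)$ phase space}\label{SecSL}

Let $\Ga$ now be four-valent. The space $S_\Ga^*$ splits into $2^V$ \emph{sectors}, according to the sign of the triple product of three fluxes at each vertex. This sign fixes the orientation of the labelled tetrahedron. We fix a sector and call $O$ its set of overlays. By Theorem \ref{T2}, $O$ is the quotient of the sector by a finite group that acts freely and preserves $\Theta$. It is therefore a symplectic manifold.

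On each edge, we number the corners of both triangles $0,1,2$ in their cyclic order. This pairs the corners in one of three ways, and any choice will do. If $\Ga$ is dual to an oriented triangulation and the sector is the corresponding one, the gluing supplies the pairing.

\subsection{$\SL(2,\R)$ cotangent bundle}

Multiplication by $\eps$ identifies the symmetric $2\times2$ matrices with $\mathfrak{sl}(2,\R)$. We can thus describe $T^*\SL(2,\R)$ by pairs $(s,q)$, with $s\in\SL(2,\R)$ and $q$ symmetric, and with canonical potential
\begin{equation}\label{ThetaSL}
\Theta_{\SL}=\tfrac14\tr(\eps\,q\,\rd s\,s^{-1}).
\end{equation}
We also set $\tilde q=s^Tqs$.

Represent a plane triangle with corners $(0,\vec a,\vec b)$ by the matrix $y$ with columns $\vec a$ and $\vec b$. Then $\det y=2j$ and
\begin{equation}\label{lambday}
\lambda(y)=\tfrac14\big(\vec b\cdot\rd\vec a-\vec a\cdot\rd\vec b\big)=\tfrac14\tr(\eps\,y^T\rd y).
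\end{equation}
To the overlay of an edge we associate
\begin{equation}\label{map}
q=y^Ty,\qquad s=y^{-1}\tilde y ,
\end{equation}
so that $\tilde q=\tilde y^T\tilde y$. Thus $q$ and $\tilde q$ are the metrics of the two triangles. The map \eqref{map} identifies pairs of equal area, modulo common rotations, with the region $q>0$. Using $s\eps s^T=\eps$, we find
\begin{equation}\label{edge}
\lambda(ys)=\tfrac14\tr(s\eps s^T\,y^T\rd y)+\tfrac14\tr(\eps s^Tq\,\rd s)=\lambda(y)+\Theta_{\SL}.
\end{equation}
Consider the space of all pairs of counterclockwise triangles, with potential $\lambda(\tilde y)-\lambda(y)$. By \eqref{rot}, the difference of the two areas generates the common rotations. Equation \eqref{edge} says that the region $q>0$ is the symplectic reduction of this space at equal areas. We may therefore compute the brackets of $q$ and $\tilde q$ by treating the two triangles as independent.

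\subsection{Length matching}

Label the corners of the tetrahedron at $v$ by $\mu=0,\dots,3$, in such a way that its oriented boundary consists of the faces $(012)$, $(023)$, $(031)$ and $(132)$. Each ordered pair $\mu\nu$ is a side of exactly one of these faces. Let $u_{\mu\nu}$ be the squared length that this face assigns to it. It is one of the expressions $q_{11}$, $q_{22}$, $q_{11}+q_{22}-2q_{12}$, or the same with $\tilde q$ for an incoming edge. The sides of the four triangles match if
\begin{equation}\label{C}
C_{\mu\nu}\equiv u_{\mu\nu}-u_{\nu\mu}=0 .
\end{equation}
These are six constraints per vertex, linear in the momenta. When they hold, we define the Gram matrix
$$G_{ik}=\tfrac12(u_{0i}+u_{0k}-u_{ik}),\qquad i,k=1,2,3,\qquad u_{ii}=0.$$
The lengths are those of a non-degenerate Euclidean tetrahedron exactly when $G>0$. In that case $\det G=36\,{\rm vol}^2$, which is one eighth of the Cayley--Menger determinant.

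\begin{lemma}\label{L3}
In the region $q_e>0$, constraints at different vertices commute. Let $D_v$ be the matrix of brackets of $(C_{01},C_{02},C_{03},C_{23},C_{31},C_{12})$ at $v$. On the constraint surface,
\begin{equation}\label{Pf}
\Pf D_v=-2^{10}\det G_v .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The metrics of different half-edges commute, which gives the first statement. Since $\tilde y$ is ordered against the boundary orientation, every face carries the potential $-\lambda$ when it is ordered along the boundary of its own tetrahedron. By \eqref{lambday}, $-\lambda=\frac12\vec a\cdot\rd\vec b$ up to an exact term. Hence $\{b^i,a^k\}=2\delta^{ik}$ and $\{|\vec b|^2,|\vec a|^2\}=8\,\vec a\cdot\vec b$.

Opposite sides share no face, so their constraints commute. Adjacent sides share one oriented face $(\mu\nu\rho)$, and
$$\{C_{\mu\nu},C_{\mu\rho}\}=\{u_{\rho\mu},u_{\mu\nu}\}=4\,(u_{\mu\nu}+u_{\rho\mu}-u_{\nu\rho}).$$
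For $(i,k,l)$ a permutation of $(1,2,3)$, write $d_i=G_{ii}$, $p_i=G_{kl}$ and $r_i=p_k+p_l-p_i-d_i$. On the constraint surface these brackets give
\begin{equation}\label{D}
D_v=8\begin{pmatrix}
0&p_3&-p_2&0&d_1-p_2&d_1-p_3\\
-p_3&0&p_1&d_2-p_1&0&d_2-p_3\\
p_2&-p_1&0&d_3-p_1&d_3-p_2&0\\
0&p_1-d_2&p_1-d_3&0&r_3&-r_2\\
p_2-d_1&0&p_2-d_3&-r_3&0&r_1\\
p_3-d_1&p_3-d_2&0&r_2&-r_1&0
\end{pmatrix}.
\end{equation}
Let $M$ be the upper right $3\times3$ block of $D_v/8$. A pairing of the six indices joins the two triples either three times or once, so $\Pf(D_v/8)=-\det M+p^TMr$. With $W=\sum_{i\neq k}d_ip_i(d_k-p_k)$, expansion gives
\begin{align*}
\det M&=2d_1d_2d_3-2p_1p_2p_3-W,\\
p^TMr&=2\sum_id_ip_i^2-6p_1p_2p_3-W .
\end{align*}
Therefore
$$\Pf(D_v/8)=-2\Big(d_1d_2d_3+2p_1p_2p_3-\sum_id_ip_i^2\Big)=-2\det G,$$
and multiplying by $8^3$ gives \eqref{Pf}. $\square$

\subsection{Symplectomorphism}

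Define
\begin{equation}
\Sigma=\big\{(s_e,q_e)\in T^*\SL(2,\R)^E\ \big|\ C_{\mu\nu}=0\text{ and }G_v>0\text{ at every vertex}\big\}.
\end{equation}

\begin{theorem}\label{T3}
$\Sigma$ is a symplectic submanifold of $T^*\SL(2,\R)^E$, of dimension $6E-6V$. The map \eqref{map} is a diffeomorphism $O\to\Sigma$ that identifies $\Theta$ with $\sum_e\Theta_{\SL}$. In particular, the loop gravity bracket of two functions of $(s_e,q_e)$ is
\begin{equation}\label{Dirac}
\{f,f'\}=\{f,f'\}_{\SL}-\sum_v\sum_{I,J=1}^6\{f,C^v_I\}_{\SL}\,(D_v^{-1})^{IJ}\,\{C^v_J,f'\}_{\SL},
\end{equation}
with $D_v$ given by \eqref{D}.
\end{theorem}

\noindent{\bf Proof.} The condition $G_v>0$ implies $q_e>0$. By Lemma \ref{L3}, the matrix of brackets of the $6V$ constraints is invertible at every point of $\Sigma$. Their differentials are therefore independent, and $\Sigma$ is a symplectic submanifold whose Poisson bracket is the Dirac bracket \eqref{Dirac}.

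The conditions that define $\Sigma$ say that the four triangles at each vertex are the faces of a tetrahedron. By reflecting it if necessary, we can give it the orientation of the sector. So \eqref{map} is a bijection $O\to\Sigma$. It is smooth, because the side vectors of a tetrahedron are constant multiples of $X_a\times X_b/\sqrt{|X_1\cdot X_2\times X_3|}$. For the inverse, take $y_e=q_e^{1/2}$ and $\tilde y_e=y_es_e$. Build $P_v$ on the columns of $\pm G_v^{1/2}$, with the sign fixed by the sector, and apply \eqref{inverse}. Each of these steps is smooth. Finally, the potentials agree by \eqref{main} and \eqref{edge}. $\square$

\medskip
No gauge redundancy is left in $\Sigma$. The quotient by $\SU(2)^V$ has been traded for second class constraints, and by \eqref{Pf} these degenerate only at zero volume. The inverse of an antisymmetric matrix is a polynomial in its entries divided by the Pfaffian. For polynomial $f$ and $f'$, each vertex thus contributes to \eqref{Dirac} a polynomial divided by its squared volume.

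\section{On the separation of metric and momentum}\label{SecADM}

Freidel and Speziale argued that three of the six variables of an edge should be intrinsic. The twist angle should be one extrinsic variable, with the other two hidden in the normals \cite{FS}. Their splitting of the connection assumed a suitable Hopf section, and was carried out to first order in $\xi$. We now obtain an exact and gauge-invariant version of this counting on four-valent graphs.

Let $J=-\eps$ be the generator of counterclockwise rotations. On each edge, take the polar decomposition
\begin{equation}\label{polar}
\tilde y\,y^{-1}=e^{\theta J}e^{2B},\qquad B=B^T,\quad\tr B=0 .
\end{equation}
A common rotation conjugates the left side, so $\theta\in\R/2\pi\Z$ is a smooth function on $O$. The twist flow rotates $\tilde y$ alone, and shifts $\theta_e$ by $\alpha_e$. Hence $R_e$ is the rotation by $\theta_e$ about $N_e$, composed with a rotation that depends only on the fluxes. The latter is the rotation for which the two triangles differ by a pure stretch. This is the spin connection of \cite{HRVW}. There is no conflict with Theorem \ref{T1}, since the flat tetrahedra have been removed.

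Define the mean metric and the mismatch by
\begin{equation}
h=\frac{2j\,(q+\tilde q)}{\sqrt{\det(q+\tilde q)}},\qquad \Delta=\tilde q-q .
\end{equation}

\begin{theorem}\label{T4}
On $O$ we have
\begin{equation}\label{split}
\Theta=\sum_e\Big[j_e\,\rd\theta_e+\tfrac18\tr\big(\eps\,\Delta_e\,h_e^{-1}\rd h_e\big)\Big].
\end{equation}
Lift each $\theta$ to $\R$, and set
\begin{equation}\label{Pi}
\Pi=-\tfrac12\,j\theta\,h^{-1}+\tfrac18\,\eps\,\Delta\,h^{-1}.
\end{equation}
Then $\Pi$ is symmetric, $\tr(\Pi h)=-j\theta$, and
\begin{equation}\label{ADM}
\Theta=\sum_e\tr(\Pi_e\,\rd h_e)+\rd\sum_ej_e\theta_e .
\end{equation}
The variables $(h_e,\Pi_e)$ embed the resulting cover of $O$ symplectically in $(T^*{\rm Met})^E$, where ${\rm Met}$ is the space of positive definite $2\times2$ matrices.
\end{theorem}

\noindent{\bf Proof.} Set $w=e^By$, so that $y=e^{-B}w$ and $\tilde y=e^{\theta J}e^Bw$. Since $B$ is symmetric and traceless, even functions of $B$ are multiples of the identity and odd functions are traceless. Using $\det w=2j$, we get
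\begin{equation}\label{hD}
h=w^Tw,\qquad\Delta=2\,w^T\sinh(2B)\,w,\qquad\tr(\Delta h^{-1})=0 .
\end{equation}
By \eqref{rot}, $\lambda(\tilde y)=j\,\rd\theta+\lambda(e^Bw)$. From \eqref{lambday} and $w\eps w^T=2j\eps$,
$$\lambda(e^{\pm B}w)=\tfrac j2\tr\big(\eps\,e^{\pm B}\rd e^{\pm B}\big)+\tfrac14\tr\big(\eps\,w^Te^{\pm2B}\rd w\big).$$
The trace of $\eps$ against a symmetric matrix vanishes. The first term therefore equals $\frac j2\tr(\eps\sinh B\,\rd\sinh B)$ for both signs, and it cancels in the difference. With $w^{-1}=h^{-1}w^T$, we are left with
$$\lambda(\tilde y)-\lambda(y)=j\,\rd\theta+\tfrac14\tr\big(\eps\,\Delta\,h^{-1}\,w^T\rd w\big).$$
The matrix $\eps\Delta h^{-1}$ is symmetric, because its trace against $\eps$ is $-\tr(\Delta h^{-1})=0$. We may thus replace $w^T\rd w$ by its symmetric part $\frac12\rd h$. Together with \eqref{main}, this proves \eqref{split}. It also shows that $\Pi$ is symmetric, and $\tr(\eps\Delta)=0$ gives its trace. Equation \eqref{ADM} follows from $\rd j=\frac j2\tr(h^{-1}\rd h)$.

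It remains to invert the map on one edge. Take any $h>0$ and any symmetric $\Pi$. Then $j=\frac12\sqrt{\det h}$ and $\theta=-\tr(\Pi h)/j$. The map $\Delta\mapsto\eps\Delta h^{-1}$ sends the symmetric matrices with $\tr(\Delta h^{-1})=0$ injectively into the symmetric matrices whose trace against $h$ vanishes. Both spaces have dimension two, so \eqref{Pi} determines $\Delta$. Choosing $w=h^{1/2}$, we recover $B$ smoothly and uniquely from \eqref{hD}, and with it $y$ and $\tilde y$. Hence $(h,\Pi)$ is a diffeomorphism from the cover of the region $q>0$ onto $T^*{\rm Met}$. Theorem \ref{T3} now gives the embedding. $\square$

\medskip
The two variables that accompany the twist angle are therefore the two components of the shape mismatch. They form the traceless part of the momentum conjugate to the face metric. Three comments clarify the scope of this statement.
\begin{itemize}
\item When the shapes match, $\Delta_e=0$ and the momentum is a pure trace. Equation \eqref{split} then reduces to $\sum_ej_e\rd\theta_e$, in line with the Regge phase space of \cite{DR1,DR2}.
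\item The mismatch is a momentum at higher valence too, whenever the corners of the two polygons can be paired in cyclic order. Set $\bar y_i=(y_i+\tilde y_i)/2$ and $\delta_i=\tilde y_i-y_i$. Summation by parts in \eqref{lambda} gives $\lambda(\tilde y)-\lambda(y)=\frac12\sum_i(\delta_{i+1}-\delta_{i-1})\cdot\rd\bar y_i$, up to an exact term.
\item The pairs $(h_e,\Pi_e)$ are canonical in the ambient space, but they obey the constraints \eqref{C}. Their physical brackets are given by \eqref{Dirac}. We do not claim that the $h_e$ commute on $S_\Ga$, nor that $\Pi_e$ tends to a particular component of the extrinsic curvature in a continuum limit.
\end{itemize}

\section{Conclusions}

We have determined how far the abelian description of twisted geometries survives the Gauss law. The kinematical symplectomorphism of \cite{FS} is unaffected. After reduction, the combinations of twist angles that remain globally defined are exactly those generated by long pairs. They form a complete set only on trivalent graphs. On any other graph, no gauge fixing can produce the product \eqref{product}, and the singularities met in explicit constructions of the angles cannot all be removed.

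On non-degenerate configurations, the faces of the polyhedra provide a parametrisation without gauge choices. The symplectic potential is a sum of gauge-invariant terms, one per edge, each comparing two plane polygons. For tetrahedra, this exhibits the gauge-invariant $\SU(2)$ phase space, up to the signs of the holonomies, as a second class surface in an $\SL(2,\R)$ phase space. The algebra of face metrics, introduced earlier as an extension of twisted geometries, thus also computes the brackets of the unextended theory.

Two questions remain open. Formula \eqref{main} holds for all valences, but we have computed the Dirac matrix only for tetrahedra, and we do not know what replaces \eqref{Pf} for other polyhedra. It is also natural to ask whether \eqref{hyp} has a quantum counterpart, relating $\SU(2)$ intertwiners to the discrete series of $\SL(2,\R)$.

\end{document}
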